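\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal Truncation of the Reaction Matrix for Chaotic and Disordered Scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wigner--Eisenbud series gives the reaction matrix of an open system in terms of the levels of a closed one. When it is cut off at energy $K^2$, its error is of order $1/K$. We show that if the interior region includes a free stretch of lead of length $b$, the same levels give the reaction matrix at energy $E$ with an error of order $e^{-2b\kappa}$, where $\kappa^2=K^2-E$. The formula is explicit. Its error bound is independent of the scatterer and holds for any number of channels, including at thresholds. For one channel, we prove that the smallest worst-case error of any method based on these levels is asymptotic to $2e^{-2b\kappa}/(K+\kappa)$, and we construct a method that attains it. We apply the results to resonance poles, Wigner delay times, and scattering from a random potential.
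\end{abstract}

\section{Introduction}

Kapur and Peierls \cite{KP}, and then Wigner and Eisenbud \cite{WE}, described nuclear reactions by enclosing the interaction in a finite region and expanding in the eigenstates of that region. The resulting reaction matrix, $R(E)$, is a sum over interior levels, so one diagonalization serves for all energies. Reichl and Akguc \cite{RA} rederived this theory with chaotic and disordered devices in mind. They tested it on a potential step and used it to compute delay times for a random barrier. It has since been applied to chaotic waveguides \cite{AR} and put on a rigorous footing \cite{BN,LM}. Its weak point is visible in Ref.~\cite{RA}, where a thousand levels give the lowest resonance poles to only two to four digits.

Several remedies are known. In 1967 Buttle \cite{Bu} replaced the omitted levels by those of a solvable model, and Zvijac, Heller and Light \cite{ZHL} later added a variational correction. Levitin and Marletta \cite{LM} subtract the value of $R$ at a reference energy. This can be repeated \cite{LS}, and each repetition gains one power of the level energy at the cost of solving another boundary value problem. Schanz \cite{Sc} included a straight piece of lead in the interior region, as we shall, and obtained a convergent series for a Dirichlet interface whose $j$th term is of order $j^{-3/2}$. In general these series converge as a power of the cutoff. One can also abandon the interior levels for a variational basis \cite{DB}, but then the whole Hamiltonian is needed and the rate depends on its smoothness.

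In this paper, we determine how accurately the levels below a cutoff $\Lambda=K^2$, and their amplitudes at the interface, fix $R(E)$. We set $\hbar^2/2m=1$ and $\kappa^2=\Lambda-E$, and we place the interface a distance $b$ from the scatterer. Our first result, Eqs.~(5.1)--(5.4), is a finite formula whose error is at most that of the truncated series divided by $\cosh 2b\kappa$, whatever the scatterer. Our second result concerns the least worst-case error, $\Delta$, of any method, linear or not, that uses the same data in one channel. We prove that
\[
\frac{1}{K\cosh 2b\kappa+\kappa\sinh 2b\kappa}\;\le\;\Delta\;\le\;(1+13\eta)\,\frac{2e^{-2b\kappa}}{K+\kappa},
\qquad \eta=\Big(\frac{K}{b\kappa^2}\Big)^{1/3}. \tag{1.1}
\]
The lower bound holds for all $0<E<\Lambda$, and the upper bound holds when also $\eta\le 1/20$. Their ratio tends to one as $\eta\to0$, for instance as $\Lambda\to\infty$ at fixed $E$ and $b$. Thus both the exponent and the prefactor are optimal.

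Two ingredients are borrowed. The first is that the short-time Fourier transform of a spectral measure depends only on the medium near the point of observation. This fact underlies Gel'fand--Levitan theory \cite{GL,FY}, local uniqueness theorems \cite{Si,La}, and finite propagation speed estimates \cite{CGT}. Our sum rule is a form of it. The second is the Dolph--Chebyshev window \cite{Do}. Related windows give exponentially convergent sampling series \cite{KPT}, and optimal rates have been studied for that linear problem, in which the nodes are prescribed \cite{HZ}. Here the nodes are the levels of an unknown Hamiltonian. To our knowledge, the resulting formula for $R(E)$ and the bounds (1.1) are new.

In Section (2), we identify the cause of slow convergence for the potential step. In Section (3), we state our assumptions. In Section (4), we derive the sum rule, and in Section (5) we use it to resum the reaction matrix. In Sections (6) and (7), we prove the two halves of Eq.~(1.1). In Section (8), we bound the errors in the scattering matrix, its poles, and the delay time. In Section (9), we treat the random potential of Ref.~\cite{RA}, and Section (10) contains our conclusions.

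\section{The Potential Step}

Consider a hard wall at $x=0$ and a constant potential $V_0$ on $0<x<a$. We define the reaction function by $\psi(a)=R(E)\psi'(a)$. With $k'^2=E-V_0$,
\[
R(E)=\frac{\tan k'a}{k'}=\frac2a\sum_{j=1}^\infty\frac{1}{q_j^2-k'^2},
\qquad q_j=\Big(j-\frac12\Big)\frac{\pi}{a}. \tag{2.1}
\]
This is $a$ times the function used in Ref.~\cite{RA}, with the sign of the denominators fixed by the expansion of the tangent. If $R_N$ is the sum of the first $N$ terms, then
\[
R(E)-R_N(E)=\frac{2a}{\pi^2N}+O(N^{-3}) \tag{2.2}
\]
for bounded $E$. The poles of the scattering function solve $ikR(E)=1$, where $k^2=E$, so a simple pole is displaced by an amount proportional to $1/N$. This accounts for Table 1 of Ref.~\cite{RA}. There the real part of the first pole is in error by $0.0140$, $0.0070$ and $0.0035$ for $N=250$, $500$ and $1000$.

The omitted terms are small, but they all have the same sign. We shall see that their sum is almost entirely determined by the terms that are kept.

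\section{Interior Hamiltonian}

We now let the scatterer be arbitrary and attach straight leads to it. The transverse modes of the leads, or channels, are labeled by $n$ and have thresholds $\mu_n\ge0$. There may be infinitely many. The interior region consists of the scatterer and a stretch of length $b$ of each lead, which we call the \emph{layer}. In the layer, $y\in(0,b)$ denotes the distance from the interface.

We make two assumptions about the interior Hamiltonian. First, it is self-adjoint, with a complete orthonormal set of eigenstates $\phi_j$ and levels $\lambda_1\le\lambda_2\le\dots\to\infty$. Second, in the layer it acts on channel $n$ as $-d^2/dy^2+\mu_n$, with zero slope at $y=0$. The component of $\phi_j$ in channel $n$ is then
\[
\phi_{jn}(y)=w_{jn}\cos\big(y\sqrt{\lambda_j-\mu_n}\big),\qquad 0<y<b. \tag{3.1}
\]
Nothing else is assumed about the shape of the cavity or the potential inside it.

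Let $w_j$ be the column vector with entries $w_{jn}$. The reaction matrix, which maps the outward slope of a solution at the interface to its value there, is \cite{WE,LM}
\[
R(E)=\sum_j\frac{w_jw_j^\dagger}{\lambda_j-E}. \tag{3.2}
\]
Matrix sums and inequalities are understood as statements about quadratic forms on vectors with finitely many nonzero entries.

\section{The Sum Rule}

Let $\Lambda$ be any real number and $E$ any complex number, and write
\[
p^2=\lambda-\Lambda,\qquad K_n^2=\Lambda-\mu_n,\qquad \kappa^2=\Lambda-E .
\]
We write $p_j$ for the value of $p$ at $\lambda=\lambda_j$. All functions in this section are even in $p$, $K_n$ and $\kappa$, so no branch need be chosen. We start from the integral (Ref.~\cite{GR}, 6.677.6, continued analytically in its parameters)
\[
\int_0^s I_0\big(K_n\sqrt{s^2-y^2}\big)\cos\big(y\sqrt{\lambda-\mu_n}\big)\,dy=\frac{\sin sp}{p}, \tag{4.1}
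\]
where $I_0$ is the modified Bessel function. Note that the right side is the same in every channel.

Take $s\le b$ and a vector $c$. Let $u$ be the state whose components are $c_nI_0(K_n\sqrt{s^2-y^2})$ for $y<s$, and which vanishes elsewhere. By Eqs.~(3.1) and (4.1), $\langle\phi_j|u\rangle=(w_j^\dagger c)\sin(sp_j)/p_j$. The norm of $u$ follows from
\[
\int_0^sI_0^2\big(K_n\sqrt{s^2-y^2}\big)dy=\sum_{m=0}^\infty\frac{K_n^{2m}s^{2m+1}}{(m!)^2(2m+1)}=\frac12\int_0^{2s}I_0(K_nt)\,dt, \tag{4.2}
\]
where we have integrated $I_0^2(z)=\sum_m(2m)!\,(z/2)^{2m}/(m!)^4$ term by term. Define $J_t(\lambda)=(1-\cos tp)/p^2$, which is nonnegative for all real $\lambda$. Completeness of the $\phi_j$, with $t=2s$, gives
\[
\sum_jJ_t(\lambda_j)\,w_jw_j^\dagger={\rm diag}\int_0^tI_0(K_ns)\,ds,\qquad 0\le t\le2b. \tag{4.3}
\]

To bring in the energy, we use
\[
G_t(\lambda)\equiv\frac{\cosh t\kappa-\cos tp}{\lambda-E}=J_t(\lambda)+\kappa\int_0^t\sinh\big(\kappa(t-s)\big)J_s(\lambda)\,ds. \tag{4.4}
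\]
The two expressions agree because both solve $\partial_t^2G-\kappa^2G=\cos tp$ with $G=\partial_tG=0$ at $t=0$. The terms in Eq.~(4.3) are nonnegative and their sum is bounded in $t$, so we may sum under the integral in Eq.~(4.4). After an integration by parts we obtain the sum rule
\[
\sum_jG_t(\lambda_j)\,w_jw_j^\dagger=D_t(E)\equiv{\rm diag}\int_0^t\cosh\big(\kappa(t-s)\big)I_0(K_ns)\,ds \tag{4.5}
\]
for $0\le t\le 2b$. The right side does not depend on the scatterer.

The same steps apply to an empty half-infinite channel, where completeness is Plancherel's theorem for the cosine transform. Therefore we also have
\[
(D_t)_{nn}=\frac2\pi\int_0^\infty G_t(q^2+\mu_n)\,dq. \tag{4.6}
\]

The sum rule limits the size of the amplitudes. Let $K>0$, and for the moment take $\Lambda=0$, $E=-K^2$ and $t=2b$. Then $G_{2b}(\lambda)>0$ for all real $\lambda$. For $\lambda\ge0$ it lies between the two values $(\cosh2bK\mp1)/(\lambda+K^2)$. We use the lower value in Eq.~(4.5) and the upper value in Eq.~(4.6), and find
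\[
\sum_{\lambda_j\ge0}\frac{w_jw_j^\dagger}{\lambda_j+K^2}\le\coth^2(bK)\,\Omega^{-2},
\qquad \Omega={\rm diag}\,(\mu_n+K^2)^{1/4}. \tag{4.7}
\]
The same comparison shows that $\Omega w_j$ is square summable for the finitely many negative levels. Thus Eq.~(3.2) converges, and $\Omega R\Omega$ is a bounded matrix, whenever $E$ is not a level.

\section{The Reaction Matrix}

From now on $\Lambda=K^2>0$ is the cutoff and $|E|<\Lambda$. Then $\kappa$ can be taken with positive real part, and $\cosh2b\kappa\ne0$. At $t=2b$, the first term of $G_t$ contributes $R(E)\cosh2b\kappa$ to Eq.~(4.5). We solve for $R(E)$ and drop the levels above the cutoff from the remaining sum. This defines
\[
R_\Lambda(E)=\frac{1}{\cosh2b\kappa}\Bigg[D_{2b}(E)+\sum_{\lambda_j<\Lambda}\cosh\big(2b\sqrt{\Lambda-\lambda_j}\big)\frac{w_jw_j^\dagger}{\lambda_j-E}\Bigg]. \tag{5.1}
\]
The matrix $R_\Lambda$ is Hermitian for real $E$, and it has the exact residue at every retained level in $|E|<\Lambda$. Its error is exactly
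\[
R(E)-R_\Lambda(E)=\frac{1}{\cosh2b\kappa}\sum_{\lambda_j\ge\Lambda}\cos(2bp_j)\frac{w_jw_j^\dagger}{\lambda_j-E}. \tag{5.2}
\]

In this sum $p_j$ is real, so $|\cos2bp_j|\le1$. Let $T(E)=\sum_{\lambda_j\ge\Lambda}w_jw_j^\dagger/(\lambda_j-E)$ be the error of the ordinary truncated series. For real $E$, it follows that
\[
-\frac{T(E)}{\cosh2b\kappa}\le R(E)-R_\Lambda(E)\le\frac{T(E)}{\cosh2b\kappa}. \tag{5.3}
\]
For complex $E$ and $\lambda\ge\Lambda$, we have $(\lambda+\Lambda)/|\lambda-E|\le2\Lambda/(\Lambda-{\rm Re}\,E)$. We apply the Schwarz inequality to Eq.~(5.2) and use Eq.~(4.7). This gives, in operator norm,
\[
\big\|\Omega\,[R(E)-R_\Lambda(E)]\,\Omega\big\|\le\epsilon(E)\equiv\frac{2\Lambda\coth^2(bK)}{(\Lambda-{\rm Re}\,E)\,|\cosh2b\kappa|}. \tag{5.4}
\]

Eq.~(5.4) is our first main result. It holds for every system described in Section (3), and $\epsilon$ depends only on $b$, $\Lambda$ and $E$. At fixed $E$ and $b$, $\epsilon\sim4e^{-2bK}$ as $K\to\infty$. In one dimension, a region of total length $a$ has $N\sim aK/\pi$ levels below the cutoff, so the convergence is geometric in $N$.

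\section{Optimal Weights}

We next ask how well any method can do. Consider one channel with $\mu=0$, and fix $b$, $\Lambda$ and $E=k^2\in(0,\Lambda)$. We call a scatterer \emph{admissible} if it has a hard wall at $x=0$, an interface at some $a>b$, and a bounded real potential that vanishes for $x>a-b$, and if $E$ is not one of its levels. We choose $w_j>0$. A \emph{method} is any function that assigns an estimate of $R(E)$ to the length $a$ and the list of pairs $(\lambda_j,w_j)$ with $\lambda_j<\Lambda$. We define
\[
\Delta=\inf_{\rm methods}\ \sup_{\rm admissible\ scatterers}\big|R(E)-{\rm estimate}\big|. \tag{6.1}
\]

Eq.~(5.4) gives $\Delta\le\epsilon/K$. At fixed $E$ and large $K$, this is four times the value in Eq.~(1.1). To remove that factor we combine the sum rules for different $t$. Let $\eta\le1/20$ be as in Eq.~(1.1), put $\delta=\eta\kappa<K$, and define
\[
f(\lambda)=\cos2bp+(K-\delta)\int_0^{2b}e^{-\delta t}\cos\big((2b-t)p\big)\,dt. \tag{6.2}
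\]
Our estimate is
\[
R^*_\Lambda(E)=\frac1{f(E)}\Bigg[D_{2b}+(K-\delta)\int_0^{2b}e^{-\delta t}D_{2b-t}\,dt+\sum_{\lambda_j<\Lambda}\frac{f(\lambda_j)w_j^2}{\lambda_j-E}\Bigg]. \tag{6.3}
\]
By Eq.~(4.5), its error is $f(E)^{-1}\sum_{\lambda_j\ge\Lambda}f(\lambda_j)w_j^2/(\lambda_j-E)$.

At $\lambda=E$ the cosines in Eq.~(6.2) are hyperbolic. Since $\cosh z\ge e^z/2$,
\[
f(E)\ge\frac{e^{2b\kappa}}2\,\big(1-e^{-2b\delta}\big)\,\frac{K+\kappa}{\kappa+\delta}.
\]
For $\lambda\ge\Lambda$, we have
\[
f(\lambda)={\rm Re}\Bigg[e^{-2ibp}\,\frac{K-ip-(K-\delta)e^{-2b(\delta-ip)}}{\delta-ip}\Bigg].
\]
Since $|K-ip|=\sqrt\lambda$, this gives $|f(\lambda)|\le(1+e^{-2b\delta})\sqrt{\lambda/(p^2+\delta^2)}$. Therefore
\[
|R-R^*_\Lambda|\le\frac{2e^{-2b\kappa}}{K+\kappa}\,\kappa(1+\eta)\coth(b\delta)\sum_{\lambda_j\ge\Lambda}h\big(\sqrt{\lambda_j}\big)w_j^2, \tag{6.4}
\]
where $h(q)=q\,(q^2-K^2+\delta^2)^{-1/2}(q^2-E)^{-1}$. This function decreases for $q\ge K$.

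We now need a bound on $W(r)$, the sum of $w_j^2$ over the levels with $K^2\le\lambda_j\le r^2$. Let $\chi(y)=\sqrt{2/b}\,\sin(\pi y/b)$ in the layer and $\chi=0$ elsewhere, and let $\hat\chi(\xi)=\int\chi(y) e^{-i\xi y}dy$. Then $\int|\hat\chi|^2d\xi=2\pi$ and $\int\xi^2|\hat\chi|^2d\xi=2\pi(\pi/b)^2$. If we put $\ell=1/(b\eta)=\eta^2\kappa^2/K\le K$, it follows that
\[
\int_{|\xi|\ge\ell}|\hat\chi|^2d\xi\le2\pi(\pi\eta)^2 .
\]
Bessel's inequality for the unit vector $\chi(y)e^{-i\xi y}$ gives
\[
\frac14\sum_{K^2\le\lambda_j\le r^2}w_j^2\,\Big|\hat\chi\big(\xi-\sqrt{\lambda_j}\big)+\hat\chi\big(\xi+\sqrt{\lambda_j}\big)\Big|^2\le1 .
\]
Integrate this over $K-\ell\le\xi\le r+\ell$. The argument of the first $\hat\chi$ covers $[-\ell,\ell]$, while that of the second is at least $\ell$. By the triangle inequality in $L^2$, the integral of each squared modulus is at least $2\pi(\sqrt{1-\pi^2\eta^2}-\pi\eta)^2\ge2\pi(1-2\pi\eta)$. Hence
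\[
W(r)\le\frac2\pi\,\frac{r-K+2\ell}{1-2\pi\eta}. \tag{6.5}
\]

The sum in Eq.~(6.4) equals $-\int_K^\infty h'(r)W(r)\,dr$. The substitution $q\,dq=p\,dp$ shows that $\int_K^\infty h\,dq\le\int_0^\infty dp/(p^2+\kappa^2)=\pi/2\kappa$. Also $2\ell h(K)=2\eta/\kappa$. We insert Eq.~(6.5), integrate by parts, and obtain
\[
|R-R^*_\Lambda|\le\frac{2e^{-2b\kappa}}{K+\kappa}\cdot\frac{(1+\eta)(1+4\eta/\pi)}{1-2\pi\eta}\coth(b\delta). \tag{6.6}
\]
The second fraction is convex in $\eta$ and is at most $1+12.6\eta$ for $\eta\le1/20$. Since $b\delta=K/(\kappa\eta^2)\ge\eta^{-2}$, its product with $\coth(b\delta)$ is at most $1+13\eta$. This proves the upper bound in Eq.~(1.1).

\section{Indistinguishable Scatterers}

For the lower bound, we construct two admissible scatterers that have the same length and the same data below the cutoff, but different values of $R(E)$. We first find suitable continuous spectral densities. We then make them discrete, and finally realize them by potentials.

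Fix $b'>b$ and $\gamma>0$. For ${\rm Im}\,q>0$, let $p=\sqrt{q^2-K^2}$ with ${\rm Im}\,p>0$, and extend $p$ continuously to the real axis. Define
\[
B(q)=\frac{q}{p+iK}\exp\Big(2ib'p-\gamma\sqrt{1-ibp}\Big), \tag{7.1}
\]
with the principal square root. Three inequalities control its size:
\begin{gather*}
\Big|\frac{q}{p+iK}\Big|^2=\Big|\frac{p-iK}{p+iK}\Big|\le1,\\
2({\rm Im}\,p)^2=|q^2-K^2|+K^2-{\rm Re}\,q^2\ge2({\rm Im}\,q)^2,\\
{\rm Re}\sqrt{1-ibp}\ge\max\Big(1,\sqrt{|1-ibp|/2}\Big).
\end{gather*}
Thus $B$ is analytic in the upper half plane, $|B|\le e^{-\gamma}$, and $B(q)e^{-2ib'q}$ decreases there faster than any power of $|q|$. Also $B(-\bar q)=\overline{B(q)}$, and $B$ is purely imaginary for $-K\le q\le K$.

For real $q$, let
\[
g_\pm(q)={\rm Re}\,\frac{\pm2B}{1\mp B}=\frac{1-|B|^2}{|1\mp B|^2}-1. \tag{7.2}
\]
These functions are even, continuous and rapidly decreasing, and $1+g_\pm\ge\tanh(\gamma/2)$. On $(-K,K)$ they are smooth, and they are equal because $B$ is imaginary. Closing the contour in the upper half plane gives
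\[
\int_{-\infty}^\infty g_\pm(q)\cos qt\,dq=0,\qquad|t|\le2b'. \tag{7.3}
\]
Their difference is the real part of $Z=4B/(1-B^2)$, and $Z(-k)=-Z(k)$. The principal value of $\int_{-\infty}^\infty Z\,dq/(q^2-k^2)$ is $i\pi$ times the sum of the residues at $\pm k$, which is $i\pi Z(k)/k$. Hence
\[
\frac2\pi\int_0^\infty\frac{g_+-g_-}{q^2-k^2}\,dq=\frac{4\beta}{k(1+\beta^2)},
\qquad\beta=iB(k)=\frac{k\,e^{-2b'\kappa-\gamma\sqrt{1+b\kappa}}}{K+\kappa}. \tag{7.4}
\]

Now take a large length $a$ and the wave numbers $q_j$ of Eq.~(2.1). The functions $\sqrt{2/a}\,\cos q_jt$ are an orthonormal basis of $L^2(0,a)$. The smooth even functions
\[
A_\pm(t)=\frac2a\sum_jg_\pm(q_j)\cos q_jt
\]
are Riemann sums for a multiple of the integral (7.3), so they tend to zero uniformly on $[0,2b']$ as $a\to\infty$. We must make them vanish exactly on $[0,2b]$ without changing the terms with $q_j<K$.

Let $Y$ be the projection onto the basis functions with $q_j<K$. Let $X$ be multiplication by a smooth even function, $0\le X(t)\le1$, which equals one for $|t|\le2b$ and has support in $|t|<2b'$. As $a\to\infty$, the kernel of $XYX$ converges uniformly to
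\[
X(t)X(t')\,\frac2\pi\int_0^K\cos qt\,\cos qt'\,dq .
\]
The limiting operator is compact and nonnegative, with norm at most one. If it had an eigenfunction $v$ with eigenvalue one, then $Xv$ would be nonzero, compactly supported and band-limited, which is impossible. Therefore $\|XY\|^2=\|XYX\|$ stays below a constant less than one for large $a$.

It follows that the equation
\[
u_\pm=X(A_\pm+Yu_\pm) \tag{7.5}
\]
has a solution in $L^2(0,a)$, and that $\|u_\pm\|\to0$ as $a\to\infty$. Since $Yu_\pm$ is a finite cosine sum, Eq.~(7.5) shows that $u_\pm$ extends to a smooth even function supported in $|t|<2b'$. Its coefficients, $u^\pm_j=\int_0^au_\pm\cos q_jt\,dt$, therefore decrease faster than any power of $j$. They also satisfy $\sup_j|u_j^\pm|\le\sqrt{2b'}\,\|u_\pm\|\to0$. Define
\[
c_j^\pm=\begin{cases}g_\pm(q_j),&q_j<K,\\ g_\pm(q_j)-u_j^\pm,&q_j\ge K,\end{cases}
\qquad F_\pm(t)=\frac2a\sum_jc_j^\pm\cos q_jt. \tag{7.6}
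\]
On $(0,a)$ we have $F_\pm=A_\pm-(1-Y)u_\pm=(1-X)(A_\pm+Yu_\pm)$, so $F_\pm$ vanishes for $|t|\le2b$. Moreover, $c_j^+=c_j^-$ for $q_j<K$, and all $c_j^\pm>-1$ when $a$ is large.

We now use the Gel'fand--Levitan theorem \cite{GL,FY} in the following form. Suppose that the numbers $c_j>-1$ decrease faster than any power of $j$. Let $F$ be the corresponding sum in Eq.~(7.6), and let $\Phi(y,y')=\frac12[F(y+y')+F(y-y')]$. Then, for each $y\le a$, the equation
\[
M(y,y')+\Phi(y,y')+\int_0^yM(y,s)\Phi(s,y')\,ds=0,\qquad0\le y'\le y, \tag{7.7}
\]
has a unique solution, and $V=2\,dM(y,y)/dy$ is real and bounded. The operator $-d^2/dy^2+V$, with boundary conditions $\phi'(0)=M(0,0)\phi(0)$ and $\phi(a)=0$, has exactly the levels $q_j^2$. Its normalized eigenfunctions satisfy $\phi_j(0)^2=(2/a)(1+c_j)$.

In our case $\Phi=0$ for $y,y'\le b$, so by uniqueness $M=0$ for $y\le b$. The potential therefore vanishes in the layer, and the boundary condition at the interface is zero slope. With $x=a-y$, we have two scatterers of the required kind whose levels and amplitudes below $\Lambda$ are identical.

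It remains to compare their reaction functions. Let $g_0=g_+(k)=g_-(k)$. By Eqs.~(2.1) and (3.2),
\[
R_\pm(E)=(1+g_0)\frac{\tan ka}{k}+\frac2a\sum_j\frac{g_\pm(q_j)-g_0}{q_j^2-k^2}-\frac2a\sum_{q_j\ge K}\frac{u_j^\pm}{q_j^2-k^2}. \tag{7.8}
\]
The last term tends to zero as $a\to\infty$. The middle term is a Riemann sum of a continuous function that is $O(q^{-2})$ at infinity. It tends to a constant $C_\pm$, and $C_+-C_-$ is given by Eq.~(7.4). We let $a\to\infty$ along the sequence for which the first term equals $-(C_++C_-)/2$. Then $E$ is never a level, and $R_\pm\to\pm2\beta/[k(1+\beta^2)]$. Finally, we let $b'\to b$ and $\gamma\to0$. Since $k^2=(K+\kappa)(K-\kappa)$,
\[
\frac{2\beta}{k(1+\beta^2)}\to\frac{2}{(K+\kappa)e^{2b\kappa}+(K-\kappa)e^{-2b\kappa}}=\frac1{K\cosh2b\kappa+\kappa\sinh2b\kappa}. \tag{7.9}
\]
Any method returns the same number for both scatterers, so it errs by at least $|R_+-R_-|/2$ for one of them. This completes the proof of Eq.~(1.1).

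As $b\to0$, the lower bound tends to $1/K$. Without a layer, therefore, no method has a worst-case error smaller than $1/K$.

\section{The Scattering Matrix}

Let $k_n^2=E-\mu_n$, and measure $x$ outward from the interface. We write the wave in channel $n$, open or closed, as $k_n^{-1/2}(\alpha_ne^{-ik_nx}-(S\alpha)_ne^{ik_nx})$. Matching at the interface gives
\[
S=\frac{1+iQ}{1-iQ}=2U-1,\qquad U=(1-iQ)^{-1},\qquad Q_{nm}=k_n^{1/2}R_{nm}k_m^{1/2}. \tag{8.1}
\]
Define $Q_\Lambda$, $U_\Lambda$ and $S_\Lambda$ by putting $R_\Lambda$ in place of $R$. For real $E$, the Hermiticity of $R_\Lambda$ conserves flux, so the open-channel block of $S_\Lambda$ is exactly unitary.

On every sheet, $|k_n|\le(\mu_n+\Lambda)^{1/2}$. Eq.~(5.4) therefore gives $\|Q-Q_\Lambda\|\le\epsilon$. If $\|U\|\epsilon\le1/2$, the Neumann series gives $\|U-U_\Lambda\|\le2\|U\|^2\epsilon$. Since $2\|U\|\le1+\|S\|$, we find
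\[
\|S-S_\Lambda\|\le(1+\|S\|)^2\epsilon\qquad\text{whenever }(1+\|S\|)\,\epsilon\le1. \tag{8.2}
\]
Here $S$ includes the closed channels. Reichl and Akguc \cite{RA} asked how well the theory works near a threshold, where quasi-bound states reach far into the leads. The quantity $\epsilon$ has no threshold singularity, and the layer need not be long enough to contain such states.

We next locate the poles. Consider a sheet on which $k_n=i\sqrt{\mu_n-E}$ for all but finitely many $n$. For such $n$ with $\mu_n\ge\Lambda$, Eq.~(4.6) shows that $-ik_n(D_{2b})_{nn}/\cosh2b\kappa$ differs from one by at most $\epsilon$. Hence $1-iQ$ is the sum of twice the identity, a matrix of finite rank, and a matrix of norm at most $2\epsilon$. Taking $\Lambda$ large, we see that it is a Fredholm operator.

We can then use the operator form of Rouch\'e's theorem \cite{GS}. If $\|U(Q-Q_\Lambda)\|<1$ on the boundary of a disk in which $Q$ and $Q_\Lambda$ are analytic, then $1-iQ$ and $1-iQ_\Lambda$ fail to be invertible at equally many points of the disk, counted with multiplicity. Let $E_0$ be a nonreal pole of $S$ of order $m$, so that $\|U\|\le C|E-E_0|^{-m}$ on a fixed small disk about $E_0$. Let $\bar\epsilon$ be the maximum of $\epsilon$ on that disk. For large $\Lambda$, the theorem applies on every circle inside it, centered at $E_0$, of radius at least $(2C\bar\epsilon)^{1/m}$. The nearby poles $E_\Lambda$ of $S_\Lambda$ thus have the correct total multiplicity, and
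\[
|E_\Lambda-E_0|=O\big(e^{-2bK/m}\big). \tag{8.3}
\]
For a simple pole, this replaces the $1/N$ law of Section (2).

For one channel and $0<E<\Lambda$, the bounds are fully explicit. Write $S=e^{i\theta}$ with $\theta=2\arctan Q$, and let $\tau=d\theta/dE$ be the Wigner delay time, in units of $\hbar$, measured from the interface. By Eq.~(5.4), the difference $d=Q-Q_\Lambda$ satisfies
\[
|d|\le\epsilon_1\equiv\frac{2kK\coth^2(bK)}{\kappa^2\cosh2b\kappa},\qquad\text{so that}\qquad|\theta-\theta_\Lambda|\le2\epsilon_1. \tag{8.4}
\]
Differentiating Eq.~(5.2) term by term gives $|d'|\le\epsilon_1[1/(2E)+1/\kappa^2+b/\kappa]$. Now $\tau=2Q'/(1+Q^2)$, and the derivative of $\log(1+Q^2)$ with respect to $Q$ is at most one in magnitude. Therefore
\[
|\tau-\tau_\Lambda|\le(e^{\epsilon_1}-1)\,|\tau|+\epsilon_1\Big(\frac1E+\frac2{\kappa^2}+\frac{2b}\kappa\Big). \tag{8.5}
\]
The relative error in the delay time remains exponentially small at the peak of a resonance, however narrow that resonance is.

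The optimal accuracy for the phase also follows. Eq.~(6.3) gives $\theta$ to within $2k|R-R^*_\Lambda|$, while the two scatterers of Section (7) have phases that approach $\pm2\arctan[k/(K\cosh2b\kappa+\kappa\sinh2b\kappa)]$. As $\eta\to0$, the least worst-case error in $\theta$ is thus asymptotic to $4ke^{-2b\kappa}/(K+\kappa)$.

\section{Random Potential}

The random barrier of Ref.~\cite{RA} is piecewise linear and has length $100$. In our units, every realization satisfies $19\le V\le21$, and the energies studied are $21\le E\le22$. Let us move the interface outward by $b=2$ and take $K=10$.

Imposing a zero-slope condition on both sides of $x=100$, and replacing $V$ by $19$, can only lower the levels. The barrier then has $286$ levels below $\Lambda=100$ and the layer has $7$. Thus Eq.~(5.1) contains at most $293$ levels. Since $\kappa\ge\sqrt{78}$, Eq.~(8.4) gives $\epsilon_1<1.1\times10^{-15}$. For every realization, and throughout the energy interval,
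\[
|\theta-\theta_\Lambda|<2.2\times10^{-15},\qquad|\tau-\tau_\Lambda|<1.1\times10^{-15}\,(|\tau|+1). \tag{9.1}
\]
These numbers are values of the bounds proved above and do not come from a simulation. By comparison, keeping $293$ terms of Eq.~(2.1) for the clean barrier leaves an error in $Q$ larger than $0.3$. Because Eq.~(9.1) holds realization by realization, it controls the whole distribution of delay times, including the tail produced by rare narrow resonances.

We have assumed that the retained levels and amplitudes are exact. Errors in them are magnified by the weights in Eq.~(5.1). When the levels and $E$ are nonnegative, these weights are at most $e^{2b(K-\kappa)}\le e^{2bE/K}$. They are less than $110$ in the present example, and the bound tends to one as $K\to\infty$.

In one channel, the layer need not even be free. Suppose that it contains a known bounded potential, and let $\varphi(y,\lambda)$ be the solution with $\varphi(0)=1$ and $\varphi'(0)=0$. There is a continuous kernel $L$, determined by that potential, such that \cite{FY}
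\[
\cos y\sqrt\lambda=\varphi(y,\lambda)+\int_0^yL(y,y')\varphi(y',\lambda)\,dy'. \tag{9.2}
\]
Inserting this in Eq.~(4.1) gives $\sin(sp)/p=\int_0^sv_s(y)\varphi(y,\lambda)\,dy$, where $v_s$ is bounded and depends only on $\Lambda$ and the layer. Eq.~(4.3) then holds with right side $2\|v_{t/2}\|^2$. This changes the background $D_{2b}$, but Eqs.~(5.1)--(5.3) keep their form. The layer may therefore contain Coulomb or centrifugal terms. One may also leave the interface where Ref.~\cite{RA} puts it, and use the last linear segment of the random potential as the layer.

\section{Conclusions}

The slow convergence of the Wigner--Eisenbud series is not caused by a lack of information in the low levels. Once the interior region includes a known layer, completeness ties the omitted levels to the retained ones. The remaining uncertainty is governed by $e^{-2b\kappa}$, the factor for tunneling twice through a barrier of width $b$ and height $\Lambda$. Eq.~(5.1) reaches this accuracy for chaotic cavities and disordered media alike, so a difference between their computed statistics that exceeds our bounds cannot be an effect of truncation.

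The optimality in Eq.~(1.1) is a worst-case statement over one-channel scatterers of all lengths and strengths. We have not determined the best rate when the length is bounded in advance, the best prefactor for several coupled channels, or the best weights when the levels are known only approximately.

\end{document}
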